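\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oY}{\mathbin{\curlyvee}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\cusp}{\mathrm{cusp}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
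\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\diag}{diag}

\title{Pseudo-Eisenstein Series and Abstract Automorphicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dor has introduced a symmetric monoidal category of \emph{abstractly automorphic representations} of $\GL(2)$ over a function field. His main theorem about it provides adjoint functors of parabolic restriction and induction, and a splitting into cuspidal and Eisenstein components. We give a short proof of this theorem. The functors come from an explicit embedding of the universal induced representation into two copies of the unit object. The splitting comes from the orthogonality of pseudo-Eisenstein series.

We also give short proofs of two supplements: parabolic restriction preserves finite length, and parabolic induction is non-unital right-lax.
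\end{abstract}

\tableofcontents

\part{Introduction}

Let $F$ be a global function field of odd characteristic, with adele ring $\A$. In \cite{D1}, Dor placed the automorphic representations of $\GL_2(\A)$ in an Abelian category. It is the category of modules over an algebra $\cI$ of automorphic functions, with respect to an exotic tensor product $\oY$. In \cite{D2}, he proved that this category is stable under parabolic induction and has a Bernstein decomposition. Our aim is to show that both facts follow quickly from the classical identity $\CT\circ\Eis=1+M$.

The proof in \cite{D2}, which is the only one we know of, realizes the constant term as a map of algebras. This requires a multiplication on the local induction functor, a computation of its unit, a proof of associativity, and a localization at every place. The Eisenstein components are then separated using the Bernstein center and the Chebotarev density theorem.

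All of these steps can be dropped. The algebra $\cI$ is a quotient of the monoidal unit. Hence any representation which embeds in a sum of copies of $\cI$ is an $\cI$-module, and any splitting of $\cI$ \emph{as a representation} splits the category of $\cI$-modules. So we need one injective map and one direct sum decomposition, and neither has to be checked against a multiplication.

The tools we use to produce them are known. Our injectivity argument is an observation of Drinfeld and Wang \cite[\S3.4]{DW}, made for $\SL(2)$ in the study of a bilinear form: $\Eis$ cannot kill both a non-zero compactly supported function and a translate of it of non-zero degree. Our direct sum is the compactly supported form of Langlands' decomposition by cuspidal data; see \cite[II.2]{MW} and \cite[\S3.2]{DW}. Quotients of the unit are already used as idempotent algebras in \cite{D1}. We prove what we need of all three. Our contribution is to see that they suffice, together with the arguments for the two supplements.

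\section{Summary of Results}

\subsection{The Categories} \label{ss:categories}

Write $G=\GL_2(\A)$. Let $P=TU$ be its upper triangular subgroup, with $T$ diagonal and $U$ unipotent. A subscript $F$ denotes rational points. We write $S(X)$ for the locally constant, compactly supported complex functions on $X$, and $\Mod(G)$, $\Mod(T)$ for the categories of smooth representations. Put
\[
\cS=S(G_F\backslash G),
\]
and let $\cI\subseteq\cS$ consist of the functions orthogonal to $\omega\circ\det$ for every idele class character $\omega$.

From \cite{D1} we take only the facts which enter the definition of the category:
\begin{enumerate}
\item[(a)] $\Mod(G)$ has a symmetric monoidal structure $\oY$ preserving colimits in each variable. Its unit $\one$ is the compact induction to $G$ of a non-trivial character $\theta$ of $U$ which is trivial on $U_F$.
\item[(b)] The Poincar\'e series $W\mapsto\sum_{\gamma\in U_F\backslash G_F}W(\gamma\,\cdot)$ is a surjection $\one\to\cI$. It is the unit of a commutative algebra structure on $\cI$.
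\end{enumerate}
By definition, $\Mod^\aut(G)$ is the category of $\cI$-modules. It is a full subcategory of $\Mod(G)$, as we recall in Subsection~\ref{ss:cat}.

On the torus side, $\Mod^\aut(T)\subseteq\Mod(T)$ consists of the representations trivial on $T_F$. Both categories carry the tensor product $\otimes_T$. Let $i\colon\Mod(T)\to\Mod(G)$ be un-normalized parabolic induction.

\subsection{The Main Theorem}

Let $C^\cusp$ be the set of irreducible cuspidal automorphic representations of $G$, modulo twists by $|\det|^s$. Let $C^{\Eis}$ be the set of unordered pairs of idele class characters, each taken modulo twists by $|\cdot|^s$. Put $C=C^\cusp\sqcup C^{\Eis}$.

Set $T^1=\{\diag(a,d):|a|=|d|=1\}$. An element $c\in C^{\Eis}$ is the same as a Weyl orbit of characters of the compact group $T^1/T_F$. A vector has \emph{type $c$} if it is a sum of $T^1$-eigenvectors with characters in $c$. Every $N\in\Mod^\aut(T)$ is the direct sum of its parts $N_c$ of type $c$. Let $\Mod^\aut_c(T)$ consist of those $N$ with $N=N_c$.

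\begin{theorem}[Dor \cite{D2}] \label{thm:main}
\leavevmode
\begin{enumerate}
\item The functor $i$ restricts to $i^\aut\colon\Mod^\aut(T)\to\Mod^\aut(G)$. This restriction has a left adjoint, given by the co-invariants $r^\aut(V)=V_{T_FU}$.
\item There is a canonical decomposition of symmetric monoidal categories
\[
\Mod^\aut(G)=\prod_{c\in C}\Mod^\aut_c(G).
\]
\item For $c\in C^{\Eis}$, the functors $i^\aut$ and $r^\aut$ carry $\Mod_c^\aut(T)$ and $\Mod_c^\aut(G)$ into each other. Every subquotient of $i^\aut(\chi_1\otimes\chi_2)$ lies in the component of $\{\chi_1,\chi_2\}$.
\item For $c\in C^\cusp$, the category $\Mod^\aut_c(G)$ is killed by $r^\aut$, and it contains the representations in the class $c$.
\end{enumerate}
\end{theorem}

Two further properties of these functors are established in \cite{D2}: $r^\aut$ preserves finite length, and $i^\aut$ is non-unital right-lax. They are reproved below as Theorems~\ref{thm:length} and~\ref{thm:lax}.

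\begin{remark}
We do not revisit the other topics of \cite{D2}. These are unitality after localization, the description of the intertwining operator as a duality, and the corollary that simple objects are automorphic in the classical sense.
\end{remark}

\section{Structure of the Paper}

Part~\ref{part:global} contains the proof of Theorem~\ref{thm:main}. After the reminders of Section~\ref{s:prereq}, we construct the functors in Section~\ref{s:induction} and the components in Section~\ref{s:decomp}. Part~\ref{part:supp} treats the two supplements, and is not used in Part~\ref{part:global}.

\part{Global Theory} \label{part:global}

\section{Prerequisites} \label{s:prereq}

\subsection{Automorphic Prerequisites}

Let $\bK=\prod_v\GL_2(\mathcal{O}_v)$, so that $G=P\bK$. Put $\delta(\diag(a,d))=|a/d|$, let $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and write $t^w=wtw$ for $t\in T$. Our main object is the $G$-module
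\[
\cP=S(T_FU\backslash G).
\]
We write $\langle\ ,\ \rangle$ for the Hermitian integration pairings on $G_F\backslash G$ and on $T_FU\backslash G$, with $U_F\backslash U$ given volume $1$. They are defined whenever one argument has compact support. The measure on $T_FU\backslash G$ is $\delta(t)^{-1}dt\,dk$, so the operators
\[
L_t\phi(g)=\delta(t)^{-1/2}\phi(tg),\qquad t\in T,
\]
preserve the pairing. They commute with $G$.

For $\phi\in\cP$ and a smooth function $f$ on $G_F\backslash G$, set
\begin{gather*}
\Eis\phi(g)=\sum_{\gamma\in P_F\backslash G_F}\phi(\gamma g),\qquad
\CT f(g)=\int_{U_F\backslash U}f(ug)\,du,\\
M\phi(g)=\int_U\phi(wug)\,du.
\end{gather*}
Since $\phi$ has compact support on $P_F\backslash G$, the sum is locally finite and $\Eis\phi\in\cS$. We have the standard identities (compare \cite[\S2]{DW})
\begin{align}
\langle\Eis\phi,f\rangle&=\langle\phi,\CT f\rangle, \label{eq:adj}\\
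\CT\Eis\phi&=\phi+M\phi, \label{eq:ct}\\
ML_t\phi&=L_{t^w}M\phi. \label{eq:weyl}
\end{align}
The first is unfolding. The second is the Bruhat decomposition $P_F\backslash G_F=\{1\}\sqcup wU_F$; applied to $|\phi|$, it also shows that $M\phi$ converges. For the third, write $twu=wu't^w$ with $u'=t^wu(t^w)^{-1}$, and note that $du=\delta(t)\,du'$.

\begin{recollection}[Harder \cite{H}; see also {\cite[I.2.9]{MW}}] \label{rec:harder}
For each compact open subgroup $K\subseteq G$, there is a subset of $G_F\backslash G$, compact modulo the center, which supports every right $K$-invariant function $f$ with $\CT f=0$.

For $\GL(2)$ the reason is brief. We may take $K$ normal in $\bK$. By reduction theory, every point has a representative $g=utk$ with $\delta(t)$ above a fixed positive constant. When $\delta(t)$ is large in terms of $K$, Riemann--Roch gives $U=U_F(U\cap gKg^{-1})$, and so $f(g)=\CT f(g)=0$.
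\end{recollection}

\begin{remark}
The surjectivity in (b) is classical as well. A smooth function $h$ is orthogonal to all Poincar\'e series exactly when its Whittaker coefficients vanish, that is, when $h=\CT h$. As $U$ and $wUw$ generate $\SL_2(\A)$, this says that $h$ factors through $\det$. By Fourier inversion, the annihilator of such functions in $\cS$ is $\cI$. Finally, a submodule of a smooth representation is the annihilator of its annihilator in the contragredient.
\end{remark}

\subsection{Categorical Prerequisites} \label{ss:cat}

Quotients of $\one$ behave like quotients of a commutative ring. Let $e\colon\one\to Q$ be a surjection with kernel $J$. For $V\in\Mod(G)$, let $JV$ be the image of the natural map $a_V\colon J\oY V\to V$. Right exactness gives $Q\oY V=V/JV$.

Let $\Mod(Q)$ be the full subcategory of those $V$ with $JV=0$. If $e$ is the unit of an algebra structure, this is the category of $Q$-modules, and its tensor product is $\oY$. Indeed, an action must be inverse to the surjection $V\to Q\oY V$. When that inverse exists, it is natural in $V$, and it is associative because $V\to Q\oY Q\oY V$ is onto. In particular, $\Mod^\aut(G)=\Mod(\cI)$.

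\begin{lemma} \label{lem:formal}
\leavevmode
\begin{enumerate}
\item $\Mod(Q)$ contains $Q$. It is closed under subobjects, quotients, direct sums, and tensoring with any object of $\Mod(G)$.
\item Suppose that $Q=\bigoplus_cQ_c$ as a $G$-module, and view each $Q_c$ as a quotient of $\one$. Then $\Mod(Q)=\prod_c\Mod(Q_c)$ as symmetric monoidal categories.
\end{enumerate}
\end{lemma}

\begin{proof}
A morphism $V\to V'$ sends $JV$ into $JV'$, and onto $JV'$ if the morphism is surjective. This handles subobjects and quotients, and gives $JQ=e(J)=0$. The map $a_V$ is compatible with direct sums, and $a_{V\oY W}=a_V\oY W$. This proves (1).

Let $J_c\supseteq J$ be the kernel of $\one\to Q_c$. For $c\neq c'$ we have $J_c+J_{c'}=\one$, so $V=J_cV+J_{c'}V$ for every $V$. Hence only the zero object lies in both $\Mod(Q_c)$ and $\Mod(Q_{c'})$. Take $V\in\Mod(Q_c)$ and $V'\in\Mod(Q_{c'})$. By (1), the product $V\oY V'$ and the image of any map $V\to V'$ lie in both categories, so they vanish. Finally, any $V\in\Mod(Q)$ splits as
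\[
V=Q\oY V=\bigoplus_cQ_c\oY V,
\]
and $Q_c\oY V\in\Mod(Q_c)$ by (1).
\end{proof}

The product $\oY$ will not appear again in this part.

\section{Automorphicity of Parabolic Induction} \label{s:induction}

In this section we prove Theorem~\ref{thm:main}(1). Fix an idele $a$ with $|a|\neq1$, and put $L=L_{\diag(a,a^{-1})}$. The key statement is:

\begin{proposition} \label{prop:embed}
The formula
\[
j(\phi)=(\Eis\psi,\ \Eis L\psi),\qquad\psi=(L-|a|)\phi,
\]
defines an injective map of $G$-modules $j\colon\cP\to\cI\oplus\cI$.
\end{proposition}

We first explain why this is enough.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The functor $i$ is exact and preserves direct sums. Indeed, $i(N)^K$ is the finite sum, over $g\in P\backslash G/K$, of the invariants of $N$ under the compact group $P\cap gKg^{-1}$.

Every $N\in\Mod^\aut(T)$ is a quotient of a sum of copies of the regular representation $\cI_T=S(T_F\backslash T)$. Moreover, $i(\cI_T)\cong\cP$ via $f\mapsto(g\mapsto f(g)(1))$. Hence $i(N)$ is a quotient of a sum of copies of $\cP$. By Proposition~\ref{prop:embed} and Lemma~\ref{lem:formal}(1), it lies in $\Mod(\cI)$. The adjunction is Frobenius reciprocity:
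\[
\Hom_G(V,i(N))=\Hom_T(V_U,N)=\Hom_T(V_{T_FU},N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Let $h=\omega\circ\det$. Then $\CT h=h$ and $L^{-1}h=|a|h$, so \eqref{eq:adj} gives
\[
\langle\Eis\psi,h\rangle=\langle\phi,(L^{-1}-|a|)h\rangle=0.
\]
The same holds with $L\phi$ in place of $\phi$. Thus $j$ takes values in $\cI\oplus\cI$.

By \eqref{eq:weyl} we have $ML=L^{-1}M$. We can therefore eliminate $M$ from \eqref{eq:ct}:
\[
\CT\Eis L\psi-L^{-1}\CT\Eis\psi=(L-L^{-1})\psi.
\]
So $j(\phi)=0$ implies $(L-L^{-1})(L-|a|)\phi=0$. For each $g$, the sequence $n\mapsto L^n\phi(g)$ has finite support, since $\phi$ has compact support and $|a|\neq1$. A non-zero Laurent polynomial in the shift is injective on finitely supported sequences. Hence $\phi=0$.
\end{proof}

\section{The Decomposition} \label{s:decomp}

By Lemma~\ref{lem:formal}(2), our task is to split the representation $\cI$. We will split $\cS$ and then intersect with $\cI$. Let $\cS^\cusp$ be the kernel of $\CT$ on $\cS$, and let $G^1\subseteq G$ be the kernel of $|\det|$.

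\begin{claim} \label{cl:split}
We have $\cS=\cS^\cusp\oplus\Eis(\cP)$.
\end{claim}

\begin{proof}
The two summands are orthogonal by \eqref{eq:adj}. Fix a compact open subgroup $K$ and a coset $\Omega$ of $G^1$. Let $\cS'\subseteq\cS$ and $\cP'\subseteq\cP$ consist of the $K$-invariant functions supported on $\Omega$.

Every linear functional on $\cS'$ has the form $\langle\cdot,h\rangle$ for a function $h$ on the discrete set $G_F\backslash\Omega/K$. By \eqref{eq:adj}, it kills $\Eis(\cP')$ exactly when $\CT h=0$. By Recollection~\ref{rec:harder}, all such $h$ are supported on one finite set, so they form a finite-dimensional subspace $H\subseteq\cS'$. Therefore $\Eis(\cP')$ is the orthogonal complement of $H$ in $\cS'$, and $\cS'=H\oplus\Eis(\cP')$. The spaces $\cS'$ span $\cS$.
\end{proof}

\subsection{Cuspidal Components}

As in \cite{D2}, we sort cusp forms by their restriction to $G^1$. Fix a central $z\in G$ with $|\det z|>1$. For $\lambda\in\CC^\times$, let $\cA_\lambda$ be the space of smooth functions on $G_F\backslash G$ with $\CT f=0$ and $f(zg)=\lambda f(g)$. By Recollection~\ref{rec:harder}, $\cA_1$ is admissible and unitary, hence semisimple. Each $\cA_\lambda$ is a twist of $\cA_1$, so it is semisimple too. The irreducible summands of these spaces are the irreducible cuspidal automorphic representations.

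Since $z^\ZZ G^1$ is normal of finite index in $G$, such a representation $\pi$ restricts to a finite sum of irreducible $G^1$-modules. Their isomorphism classes form a set which is stable under conjugation by $G$ and depends only on the class $c\in C^\cusp$ of $\pi$. Call them the \emph{constituents} of $c$.

Distinct classes share no constituent. Indeed, if the finite-dimensional space $\Hom_{G^1}(\pi,\pi')$ is non-zero, then $G/G^1\cong\ZZ$ has an eigenvector in it. This eigenvector identifies $\pi'$ with a twist of $\pi$.

Let $\cS_c$ be the sum of all $G^1$-submodules of $\cS^\cusp$ isomorphic to a constituent of $c$. It is stable under $G$.

\begin{claim} \label{cl:cusp}
We have $\cS^\cusp=\bigoplus_{c\in C^\cusp}\cS_c$, and this space lies in $\cI$. Every $\pi$ in the class $c$ is a quotient of $\cS_c$.
\end{claim}

\begin{proof}
Consider the $G$-map
\[
\cS^\cusp\to\cA_\lambda,\qquad f\mapsto\sum_{n\in\ZZ}\lambda^{-n}f(z^n\,\cdot).
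\]
It is injective on the functions supported on any one coset of $G^1$, and these $G^1$-submodules span $\cS^\cusp$. So $\cS^\cusp$ is semisimple over $G^1$ and is the direct sum of the $\cS_c$.

The map is also onto: a preimage of a form is its truncation to $1\le|\det g|<|\det z|$. Thus $\pi$ is a quotient of $\cS^\cusp$, and only the summand $\cS_c$ can map to it non-trivially.

Finally, suppose that $\langle\cdot,\omega\circ\det\rangle$ is non-zero on $\cS^\cusp$. By semisimplicity over $G^1$, some non-zero $f\in\cS^\cusp$ is fixed by $\SL_2(\A)$. This subgroup is normal, so $f$ is left $U$-invariant. Then $f=\CT f=0$, a contradiction.
\end{proof}

\subsection{Eisenstein Components}

The operators $L_t$ with $t\in T^1$ split $\cP$ by type into the $G$-modules $\cP_c=i((\cI_T)_c)$. For $c\in C^{\Eis}$, put $\cS_c=\Eis(\cP_c)$.

\begin{claim} \label{cl:eis}
We have $\Eis(\cP)=\bigoplus_{c\in C^{\Eis}}\cS_c$. Each function $\omega\circ\det$ is orthogonal to all but at most one of these summands.
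\end{claim}

\begin{proof}
The $L_t$ preserve the pairing, so functions of different types are orthogonal. By \eqref{eq:weyl}, the operator $M$ preserves types. Hence for $\phi\in\cP_c$ and $\phi'\in\cP_{c'}$ with $c\neq c'$,
\[
\langle\Eis\phi,\Eis\phi'\rangle=\langle\phi,\phi'+M\phi'\rangle=0.
\]
Similarly, $h=\omega\circ\det$ has a single type, and $\langle\Eis\phi,h\rangle=\langle\phi,h\rangle$.
\end{proof}

\subsection{End of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)--(4)]
By Claims~\ref{cl:split}, \ref{cl:cusp} and~\ref{cl:eis}, we have $\cS=\bigoplus_{c\in C}\cS_c$, and each $\omega\circ\det$ pairs non-trivially with at most one summand. Therefore
\[
\cI=\bigoplus_{c\in C}\cI_c,\qquad\cI_c=\cI\cap\cS_c.
\]
Define $\Mod^\aut_c(G)=\Mod(\cI_c)$. Lemma~\ref{lem:formal}(2) gives (2).

Let $c\in C^{\Eis}$. Since $L$ preserves $\cP_c$, the map $j$ embeds $\cP_c$ in $\cI_c\oplus\cI_c$. Any $N\in\Mod_c^\aut(T)$ is a quotient of a sum of copies of $(\cI_T)_c$, so $i(N)$ is a quotient of a sum of copies of $\cP_c$. By Lemma~\ref{lem:formal}(1), $i(N)$ and all its subquotients lie in $\Mod^\aut_c(G)$.

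Now let $c\in C$ be arbitrary, and let $V\in\Mod^\aut_c(G)$. For $N\in\Mod^\aut_{c'}(T)$ with $c'\neq c$, we get
\[
\Hom_T(r^\aut(V),N)=\Hom_G(V,i(N))=0.
\]
Taking $N=r^\aut(V)_{c'}$ shows that this summand vanishes. So $r^\aut(V)$ has type $c$ if $c$ is Eisenstein, and is zero if $c$ is cuspidal.

Lastly, a cuspidal $\pi$ of class $c$ is a quotient of $\cS_c=\cI_c$ by Claim~\ref{cl:cusp}, so it lies in $\Mod^\aut_c(G)$.
\end{proof}

\begin{remark}
These are the components constructed in \cite{D2}. The cuspidal ones are cut out by the same representations of $G^1$. The Eisenstein ones are cut out there by the type of the constant term. This agrees with our definition, because $\CT$ is injective on $\Eis(\cP)$ and $\CT(\cS_c)$ has type $c$.
\end{remark}

\part{Supplements} \label{part:supp}

\section{Finite Length} \label{s:length}

The proof of the next theorem in \cite{D2} uses the Weyl group at all places at once. We will need only one place.

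\begin{theorem} \label{thm:length}
If $V\in\Mod^\aut(G)$ has finite length, then $r^\aut(V)$ is finite-dimensional.
\end{theorem}

\begin{proof}
By right exactness, we may assume that $V$ is irreducible. Choose a non-zero finite-dimensional $\bK$-stable subspace $W\subseteq V$. Since $G=P\bK$, the image of $W$ generates $N=V_{T_FU}$ over the commutative group $T$. In particular, some compact open subgroup $T'\subseteq T$ acts trivially on $N$.

Choose a place $v$ such that $K_v=\GL_2(\mathcal{O}_v)$ fixes $W$ pointwise. Let $\varpi$ be a uniformizer at $v$, let $q_v$ be the size of the residue field, and put $t_1=\diag(\varpi,1)$, $t_2=\diag(1,\varpi)$. The spherical Hecke algebra at $v$ is commutative and commutes with the other places. By Schur's lemma, it acts on $V^{K_v}$ by scalars.

Modulo $U$, the Hecke operator of $K_vt_1K_v$ acts on $W$ as $q_vt_1+t_2$. So $q_vt_1+t_2$ and the central element $t_1t_2$ act on all of $N$ by scalars $\alpha$ and $\beta\neq0$. Then $q_vt_1^2-\alpha t_1+\beta=0$, and the operators $t_1^{\pm1},t_2^{\pm1}$ generate an algebra spanned by $1$ and $t_1$.

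The group $T/T_FT'$ is an extension of $T/T^1\cong\ZZ^2$ by a finite group, so $t_1$ and $t_2$ generate a subgroup of finite index. Thus $N$ is a finitely generated module over a finite-dimensional algebra.
\end{proof}

\section{The Right-Lax Structure} \label{s:lax}

Following \cite{D2}, let $\cL=S(\A\times\A^\times)$, with $T$ acting by
\[
\diag(a,d)\cdot\Phi(\lambda,y)=|a/d|\,\Phi(\lambda/d,ady).
\]
We will see that $\cL$ is invertible for $\otimes_T$. Set $\widehat{i}(A)=i(\cL^{-1}\otimes_TA)$.

\begin{theorem} \label{thm:lax}
The multiplication of Construction~\ref{con:mult} makes $\widehat{i}\colon\Mod(T)\to\Mod(G)$ a non-unital right-lax symmetric monoidal functor. There is a non-canonical isomorphism $\widehat{i}\cong i$, so $i$ and $i^\aut$ inherit such a structure.
\end{theorem}

The multiplication is Dor's, written adelically. The new point is that its associativity and commutativity do not depend on its formula.

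\subsection{The Multiplication}

\begin{claim}[{Compare \cite[Theorem A.1]{D3}}] \label{cl:L}
The module $\cL$ is isomorphic to the unit $S(T)$ of $\otimes_T$.
\end{claim}

\begin{proof}
For $\phi\in S(F_v)$, let $\phi^0$ be its average over $\mathcal{O}_v^\times$. The $F_v^\times$-map $\phi(x)\mapsto\phi(x)-\phi^0(x/\varpi)$ fixes the functions with $\phi^0=0$. On invariant functions, it sends the basis $1_{\varpi^n\mathcal{O}_v}$ to $1_{\varpi^n\mathcal{O}_v^\times}$. So it is an isomorphism $S(F_v)\cong S(F_v^\times)$ respecting the distinguished vectors, and we get $S(\A)\cong S(\A^\times)$. Since $T$ acts simply transitively on $\A^\times\times\A^\times$, the module $\cL$ is a twist of $S(T)$ by a character. Such a twist is isomorphic to $S(T)$.
\end{proof}

We now need the definition of $\oY$ from \cite{D1}. Let $Y=S(\mathrm{M}_2(\A)\times\A^\times)$, with $G\times G$ acting by
\[
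\rho(h,h')\Psi(x,y)=\Psi\big(h^{\mathsf T}xh',\,y/\det(hh')\big).
\]
Then $V\oY V'$ is the space of $G\times G$-co-invariants of $V\otimes V'\otimes Y$. Its $G$-action comes from a third action on $Y$, which commutes with $\rho$ and satisfies
\[
\begin{pmatrix}a&b\\0&d\end{pmatrix}\cdot\Psi(x,y)=|a/d|\,\Psi(x/d,ady)\qquad\text{when }\det x=0.
\]

\begin{construction} \label{con:mult}
Define $\mu\colon Y\to\cL$ by $\mu(\Psi)(\lambda,y)=\Psi(\diag(0,\lambda),y)$. Let $p\in P$ act on $T$-modules through $T$. The formulas above give
\[
\mu(p\cdot\Psi)=p\cdot\mu(\Psi),\qquad
\mu(\rho(p,1)\Psi)=\mu(\rho(1,p)\Psi)=\delta(p)\,p^{-1}\cdot\mu(\Psi).
\]
For $f\in i(A)$, $f'\in i(B)$ and $\Psi\in Y$, consider the function
\[
g\mapsto\int_{(P\backslash G)^2}\mu\big(\rho(h,h')(g\cdot\Psi)\big)\otimes f(h)\otimes f'(h')\,dh\,dh'
\]
with values in $\cL\otimes_TA\otimes_TB$. By the second identity, the integrand transforms by $\delta$ in each variable. Hence the integral is defined and factors through the $G\times G$-co-invariants. By the first identity, we obtain a natural map
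\[
i(A)\oY i(B)\to i(\cL\otimes_TA\otimes_TB).
\]
Twisting $A$ and $B$ by $\cL^{-1}$ gives $\widehat{i}(A)\oY\widehat{i}(B)\to\widehat{i}(A\otimes_TB)$.
\end{construction}

\subsection{Associativity}

Claim~\ref{cl:L} gives $\widehat{i}\cong i$. Theorem~\ref{thm:lax} therefore follows from:

\begin{proposition}
Every natural transformation $m\colon i(A)\oY i(B)\to i(A\otimes_TB)$ is commutative and associative.
\end{proposition}

\begin{proof}
First let all the arguments equal one character $\chi$ of $T$, with $\chi\delta^{-1/2}$ unitary. Then $\chi\otimes_T\chi=\chi$, and $V=i(\chi)$ is a unitary principal series. Such a representation is irreducible and admissible, and its contragredient has a Whittaker model \cite[\S\S3, 9]{JL}. By Frobenius reciprocity, $V$ is a quotient of $\one$.

Permutations act trivially on tensor powers of the unit. They therefore act trivially on the quotients $V\oY V$ and $V\oY V\oY V$. The first fact says that $m\colon V\oY V\to V$ is commutative. Given this, $m\circ(m\oY1)$ and $m\circ(1\oY m)$ differ by a cyclic permutation of the inputs, so they are equal.

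In general, the difference of these two compositions is a natural map
\[
d_{A,B,D}\colon i(A)\oY i(B)\oY i(D)\to i(A\otimes_TB\otimes_TD).
\]
Its source preserves direct sums and surjections in each variable. So it suffices to treat $A=B=D=R$, where $R=S(T)$. The target is then $i(R)$.

For $\chi$ as above, the Mellin transform $R\to\chi$ is a map of algebras for $\otimes_T$. By naturality, the composition of $d_{R,R,R}$ with $i(R)\to i(\chi)$ factors through $d_{\chi,\chi,\chi}=0$. By Fourier inversion, the maps $R\to\chi$ are jointly injective, and hence so are the maps $i(R)\to i(\chi)$. Thus $d_{R,R,R}=0$. The same reduction with two arguments proves commutativity.
\end{proof}

\end{document}
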